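\documentclass[oneside,11pt]{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\fie}{\Bbbk}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\trid}{\triangleright}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Even Hurwitz orbits and groups of odd order]{Even Hurwitz orbits and Nichols algebras\\ over groups of odd order in positive characteristic}
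\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field and any group, we show that a Hurwitz orbit of even size in the square of the support of a finite-dimensional Nichols algebra has at most eight elements. We deduce that, in every characteristic other than $2$ and $3$, a finite-dimensional Nichols algebra over a group of odd order has commutative support. For these groups this proves the classification conjecture of Heckenberger, Lochmann and Vendramin in positive characteristic. For groups whose central quotient has odd order, in all characteristics, the conjecture is reduced to constant cocycles on affine racks with $7$ or $13$ elements.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a finite-dimensional Yetter--Drinfeld module over a group $G$ and a field $\fie$. The classification of pointed Hopf algebras begins with deciding when the Nichols algebra $\NA(V)$ has finite dimension. The hardest case is that of \emph{elementary} Nichols algebras. Here $V$ is absolutely irreducible, and $G$ is generated by $\supp V=\{x\in G\mid V_x\ne0\}$. Heckenberger, Lochmann and Vendramin proposed the following answer.

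\begin{conjecture}[{\cite[Conjecture 1.1]{HLV15}}]\label{conj:HLV}
Over any field, every finite-dimensional elementary Nichols algebra is, up to a change of the group, one of the known examples in \cite[Table 9.1]{HLV15}.
\end{conjecture}

The positive characteristic case has content of its own, since two entries of that table exist only in characteristic $2$. In \cite{HLV12,HLV15} the conjecture is proved for Nichols algebras with many cubic relations, provided that the cycles of a braid generator on certain quotients of the Hurwitz orbits are short. Neither hypothesis is derived there from finite-dimensionality.

Recent progress concerns characteristic zero. The conjecture holds there for modules of prime dimension \cite{HMV} and for finite solvable groups \cite{AHV}, and the transpositions of $\mathbb S_n$ with $n\ge6$ have been excluded \cite{A+}. In particular, Andruskiewitsch, Heckenberger and Vendramin showed that $\supp V$ is commutative if $|G|$ is odd and $\dim\NA(V)<\infty$. All these proofs reduce modulo a prime chosen to fit the group. Over a field of characteristic $\ell>0$ there is no such choice. The method then needs suitable $\ell$-elements in $G$; for example, \cite{AHV} uses a normal $\ell$-subgroup outside the hypercenter. Criteria based on decomposable subracks \cite{AFGV,HV} are available in characteristic $\ell$, but many racks have no such subracks apart from commutative ones.

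In this paper we give a method which works over a fixed field and uses no subracks. Recall that a \emph{Hurwitz orbit} in $(\supp V)^2$ is an orbit of the bijection $(x,y)\mapsto(xyx^{-1},x)$. We prove two results.
\begin{enumerate}
\item For any field and any group, if $\dim\NA(V)<\infty$, then every Hurwitz orbit of even size in $(\supp V)^2$ has at most $8$ elements (Theorem~\ref{thm:even}). In the notation of \cite{HLV15}, $k_n=0$ for all even $n\ge10$.
\item If $|G|$ is odd, $\mathrm{char}\,\fie\ne2,3$ and $\dim\NA(V)<\infty$, then $\supp V$ generates an abelian group (Corollary~\ref{cor:odd}). Thus Conjecture~\ref{conj:HLV} holds for these groups. No semisimplicity is assumed, and the characteristic may divide $|G|$.
\end{enumerate}
The second result follows from Theorem~\ref{thm:main}, which covers all characteristics and all finite groups with $|G/Z(G)|$ odd. It leaves open only the constant cocycle $-1$ on two affine racks with $7$ elements and, in characteristic $3$, the constant cocycles $\pm1$ on four affine racks with $7$ or $13$ elements. We do not settle these cases, and we do not bound the Hurwitz orbits of odd size. So the full conjecture is not proved here.

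The idea is as follows. A Hurwitz orbit of even size can be coloured alternately with two colours. The colouring does not extend to a decomposition of the rack. It does suffice to make certain products of two skew derivations act as skew derivations on a subalgebra of $\NA(V)$. This subalgebra maps onto a Nichols algebra over a cyclic group, generated in degree two. The latter is infinite-dimensional for one of two reasons. Either it has a subquotient of non-finite Cartan type, or it has Jordan blocks and then supports operators modelled on a loop algebra.

Constructing subquotients from skew derivations goes back to Heckenberger \cite{He04} for braidings of diagonal type; see also \cite{GH}. New generators of higher degree over a subgroup occur in \cite{A+}, where they come from semisimplification along an element whose order is the characteristic.

Section~\ref{sec:der} contains the construction of subquotients, and Section~\ref{sec:cyclic} the obstructions over cyclic groups. The bound on Hurwitz orbits is proved in Section~\ref{sec:even}. In Section~\ref{sec:racks} we reduce groups of odd order to affine racks. The cocycles on these racks are determined in Section~\ref{sec:main}.

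\section{Skew derivations}\label{sec:der}

Our reference for Nichols algebras is \cite{HS}. Extending the field changes neither $\supp V$ nor $\dim\NA(V)$. We therefore assume that $\fie$ is algebraically closed, and we write $\ell\ge0$ for its characteristic. All Yetter--Drinfeld modules are finite-dimensional, except for tensor algebras and Nichols algebras. The braiding is $c(u\otimes v)=gv\otimes u$ for $u\in V_g$, and $x\trid y=xyx^{-1}$.

We write $W\preceq V$ if $\dim\NA(W)\le\dim\NA(V)$. The two modules may be defined over different groups. For example, $W\preceq V$ for every braided subspace $W$ of $V$.

The following fact is standard, see \cite{AAH}.

\begin{lem}\label{lem:flag}
Let $0=V^0\subseteq\dots\subseteq V^s=V$ be Yetter--Drinfeld submodules. Then $\bigoplus_iV^i/V^{i-1}\preceq V$.
\end{lem}

\begin{proof}
The quantum symmetrizer preserves the induced filtration of $V^{\otimes n}$. Its associated graded map is the symmetrizer of $\bigoplus_iV^i/V^{i-1}$. Passing to the associated graded map does not increase the rank.
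\end{proof}

The group $G$ acts on $V^*$ by $(gf)(v)=f(g^{-1}v)$. Let $V_a^*$ be the space of functionals vanishing on all $V_b$ with $b\ne a$. For $f\in V^*$ the skew derivation $\partial_f$ of $T(V)$, or of $\NA(V)$, is determined by $\partial_f|_V=f$ and
\begin{equation}\label{eq:leibniz}
\partial_f(uv)=\partial_f(u)\,v+u\,\partial_{g^{-1}f}(v)\qquad\text{for $u$ of $G$-degree $g$.}
\end{equation}
If $f\in V_a^*$, then $\partial_f$ maps $G$-degree $g$ to $G$-degree $a^{-1}g$. Any subspace of $\bigoplus_{n\ge1}V^{\otimes n}$ which is stable under all $\partial_f$ is contained in the defining ideal of $\NA(V)$.

Let $H$ be a subgroup of $G$ and let $E\subseteq V^*$ be an $H$-stable subspace. Define
\[
K=\bigoplus_{h\in H}\{u\in\NA(V)_h\mid\partial_f(u)=0\text{ for all }f\in E\}.
\]
By \eqref{eq:leibniz}, $K$ is an $H$-stable subalgebra of $\NA(V)$.

\begin{defn}
Let $n\ge1$ and $f_i\in V_{a_i}^*$ for $1\le i\le n$. The operator $D=\partial_{f_n}\cdots\partial_{f_1}$ is \emph{admissible} if $a_1\cdots a_n\in H$ and
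\[
f_i\in E,\qquad a_1\cdots a_{i-1}f_i\in E\qquad\text{for all }2\le i\le n.
\]
\end{defn}

If $D$ is admissible and $h\in H$, then $h\cdot D=\partial_{hf_n}\cdots\partial_{hf_1}$ is admissible.

\begin{lem}\label{lem:admissible}
Let $D$ be admissible and let $u,v\in K$, with $u$ of $G$-degree $g$. Then
\[
D(uv)=D(u)\,v+u\,(g^{-1}\cdot D)(v).
\]
\end{lem}

\begin{proof}
We prove the formula for $D_i=\partial_{f_i}\cdots\partial_{f_1}$ by induction on $i$. For $i=1$ it is \eqref{eq:leibniz}. Apply $\partial_{f_{i+1}}$ to the formula for $D_i$. The element $D_i(u)$ has $G$-degree $(a_1\cdots a_i)^{-1}g$. Hence we get the formula for $D_{i+1}$ with the two additional terms
\[
D_i(u)\,\partial_{g^{-1}a_1\cdots a_if_{i+1}}(v)\quad\text{and}\quad\partial_{f_{i+1}}(u)\,(g^{-1}\cdot D_i)(v).
\]
Both vanish, since $g^{-1}a_1\cdots a_if_{i+1}$ and $f_{i+1}$ belong to $E$.
\end{proof}

\begin{pro}\label{pro:subquotient}
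Let $W\subseteq K\cap\bigoplus_{n\ge1}\NA^n(V)$ be a Yetter--Drinfeld submodule over $H$. Let $\cD$ be an $H$-stable set of admissible operators. Assume that $D(W)\subseteq\fie$ for all $D\in\cD$, and that the functionals $D|_W$ span $W^*$. Then $\NA(W)$ is a quotient of the subalgebra generated by $W$. In particular, $W\preceq V$.
\end{pro}

\begin{proof}
Let $\pi:T(W)\to K$ be the algebra map extending the inclusion. By Lemma~\ref{lem:admissible} and induction on the tensor degree, $D\pi=\pi\,\partial_{D|_W}$ for all $D\in\cD$. Thus $\ker\pi$ is stable under all skew derivations of $T(W)$. Its elements have no constant term, so it is contained in the defining ideal of $\NA(W)$.
\end{proof}

For $t\in V\otimes V$ let $\hat t$ be the image of $t-c(t)$ in $\NA^2(V)$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:hat}
\partial_f(\hat t)=(f\otimes\id)(1-c^2)(t).
\end{equation}
Hence $\hat t\mapsto(1-c^2)(t)$ is a well-defined injective morphism of Yetter--Drinfeld modules. Moreover,
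\begin{equation}\label{eq:c2}
c^2(v\otimes w)=ab\cdot(a^{-1}v\otimes b^{-1}w)\qquad\text{for }v\in V_a,\ w\in V_b.
\end{equation}

\begin{cor}\label{cor:pairs}
Let $\cP\subseteq(\supp V)^2$ and $S\subseteq H\cap\supp V$ be stable under conjugation by $H$, and let $ab\in H$ for all $(a,b)\in\cP$. Assume that the three sets
\[
S,\qquad A=\{a\mid(a,b)\in\cP\},\qquad Z=\{b,\ a\trid b\mid(a,b)\in\cP\}
\]
are pairwise disjoint. Let $T=\bigoplus_{(a,b)\in\cP}V_a\otimes V_b$. Then
\[
\bigoplus_{s\in S}V_s\oplus(1-c^2)(T)\preceq V,
\]
where the left side is a Yetter--Drinfeld module over $H$.
\end{cor}

\begin{proof}
Take $E=\bigoplus_{z\in Z}V_z^*$ and $W=\bigoplus_{s\in S}V_s\oplus\hat T$. By \eqref{eq:c2}, $c^2(T)\subseteq T$. Thus \eqref{eq:hat} shows that $\hat T$ is killed by $\partial_f$ for $f\in V_z^*$ with $z\notin A$. In particular $W\subseteq K$.

Let $\cD$ consist of the operators $\partial_f$ with $f\in V_s^*$, $s\in S$, and the operators $\partial_{f_2}\partial_{f_1}$ with $f_1\in V_a^*$, $f_2\in V_b^*$, $(a,b)\in\cP$. These are admissible. The former kill $\hat T$ and the latter kill $V$. Since $\partial_{f_2}\partial_{f_1}(\hat t)=(f_1\otimes f_2)(1-c^2)(t)$, Proposition~\ref{pro:subquotient} applies.
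\end{proof}

For a braiding of diagonal type, $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$, we call $q_{ii}$ the \emph{label} of $x_i$ and $q_{ij}q_{ji}$ the \emph{edge} between $x_i$ and $x_j$. The next statement is well known from reflection theory.

\begin{cor}\label{cor:sum}
Let $V=U\oplus U'\oplus U''$ be a direct sum of Yetter--Drinfeld modules.
\begin{enumerate}
\item $U''\oplus(1-c^2)(U'\otimes U)\preceq V$.
\item Let $U=\fie x$ and $U'=\fie w$. If $\ell\ne2$, the label of $x$ is $1$, and the edge $e$ between $w$ and $x$ is not $1$, then $U''\oplus(U'\otimes U\otimes U)\preceq V$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $H=G$ and $E=U^*$. For (1) argue as in Corollary~\ref{cor:pairs}, with $T=U'\otimes U$. The operators are $\partial_f$ and $\partial_{f_2}\partial_{f_1}$ for homogeneous $f\in U''^*$, $f_1\in U'^*$, $f_2\in U^*$.

For (2) let $c(w\otimes x)=\chi\,x\otimes w$, and put $y_1=wx-\chi xw$ and $y_2=y_1x-\chi xy_1$. Let $\partial_x,\partial_w$ be the derivations given by the dual vectors. Then $\partial_xy_2=0$ and $\partial_wy_2=(1-e)^2x^2$. So $\partial_x^2\partial_wy_2=2(1-e)^2\ne0$. Apply Proposition~\ref{pro:subquotient} to $W=U''\oplus\fie y_2$, using the $\partial_f$ above and the multiples of $\partial_x^2\partial_w$.
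\end{proof}

\section{Nichols algebras over cyclic groups}\label{sec:cyclic}

A \emph{$g$-module} is a Yetter--Drinfeld module $W$ concentrated in a single degree $g$. Its braiding $v\otimes w\mapsto gw\otimes v$ depends only on the linear map $g|_W$, and $c^2=g\otimes g$. Eigenvalues of $W$ are those of $g|_W$, counted with algebraic multiplicity. If an eigenvalue is not a root of unity, then its eigenvector generates a polynomial subalgebra of $\NA(W)$.

We use one result on braidings of diagonal type. It is due to Heckenberger \cite{He06}; for arbitrary fields see \cite[Section 15.1]{HS}.

\begin{thm}\label{thm:cartan}
Let $W$ be of diagonal type, with all labels $q_{ii}$ roots of unity different from $1$. Assume that $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ with $-\mathrm{ord}(q_{ii})<a_{ij}\le0$ for all $i\ne j$. If $\dim\NA(W)<\infty$, then the Cartan matrix $(a_{ij})$ is of finite type.
\end{thm}

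The case $a_{12}=a_{21}=-2$ gives the following.

\begin{cor}\label{cor:affine}
Let $\xi\in\fie$ have order $3$. If $W$ is two-dimensional of diagonal type, with labels in $\{\xi,-\xi\}$ and edge $\xi$, then $\dim\NA(W)=\infty$.
\end{cor}

\begin{lem}\label{lem:eigen}
Let $W$ be a $g$-module. Then $\dim\NA(W)=\infty$ in each of the following cases.
\begin{enumerate}
\item Some eigenvalue has order $\ge4$ and multiplicity $\ge2$, or order $3$ and multiplicity $\ge3$.
\item There are three distinct eigenvalues of the same order $n\ge4$.
\item There are eigenvalues $\lambda,\lambda\omega,\lambda\omega^2$, where $\omega$ has order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that all eigenvalues are roots of unity and, by Lemma~\ref{lem:flag}, that $g$ is diagonal. The labels are the eigenvalues and the edges are their products.

Let $\mu$ and $\nu=\mu^t$ be two eigenvalues of the same order $n\ge3$ with $\mu\nu\ne1$. The corresponding Cartan entries are negative and satisfy $a_{12}\equiv1+t$ and $a_{21}\equiv1+t^{-1}$ modulo $n$. Therefore
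\[
(1-a_{12})(1-a_{21})\equiv1\pmod n.
\]
For a Cartan matrix of finite type the left side is $4$, $6$ or $8$. So the two vertices are joined by a single bond and $n=3$, by a double bond and $n=5$, or by a triple bond and $n=7$.

(1) If $\mu=\nu$, then $a_{12}=a_{21}$, so finite type requires $n=3$. Three equal eigenvalues of order $3$ give a triangle, which is not of finite type.

(2) At most one of the three pairs has product $1$. We get a connected diagram with at least two multiple bonds, which is not of finite type.

(3) If $9$ divides the order of $\lambda$, use (2). Otherwise we may choose $\lambda$ in its coset so that its order $n$ is prime to $3$. If $n\ge4$, then $\lambda\omega$ and $\lambda\omega^2$ have order $3n\ge12$ and product $\lambda^2\ne1$, which is excluded above.

Finally let $\lambda=\pm1$, and let $v_i$ have eigenvalue $\lambda\omega^i$. Apply Corollary~\ref{cor:sum}(1) with $U=\fie v_0$, $U'=\fie v_1$ and $U''=\fie v_2$. The vector $v_1\otimes v_0$ has degree $g^2$, and $g$ acts on it by $\omega$. Its label is $\omega^2$, its edge with $v_2$ is $\omega(\lambda\omega^2)^2=\omega^2$, and $v_2$ has label $\lambda\omega^2$. Now use Corollary~\ref{cor:affine}.
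\end{proof}

In positive characteristic, a Jordan block of size two with eigenvalue $\pm1$ has a finite-dimensional Nichols algebra \cite{CLW,AAHp}. For several blocks in the same degree the situation is different.

\begin{pro}\label{pro:jordan}
Let $\ell>0$ and $\epsilon\in\{1,-1\}$. Let $W$ be a $g$-module which is a direct sum of $n$ Jordan blocks of size two with eigenvalue $\epsilon$. Assume that $n\ge2$, and that $n\ge3$ if $\ell=3$. Then $\dim\NA(W)=\infty$.
\end{pro}

\begin{proof}
\textbf{Step 1.} Choose a basis $u_i,u_i'$ with $gu_i=\epsilon(u_i+u_i')$ and $gu_i'=\epsilon u_i'$. Let $E_i$ be right multiplication by $u_i$ on $\NA(W)$. Let $\partial_i$ be the derivation given by the dual vector of $u_i'$. For $b\in\NA^k(W)$, Equation~\eqref{eq:leibniz} gives
\[
\partial_i(bu_j)=\partial_i(b)u_j+\delta_{ij}\epsilon^kk\,b.
\]
Let $F_i$ and $N$ act on $\NA^k(W)$ as $\epsilon^{k-1}\partial_i$ and as $k$, respectively. Then $F_iE_j-\epsilon E_jF_i=\delta_{ij}N$.

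If $\epsilon=1$, put $e_i=E_i$, $f_i=-F_i$ and $h=N$. If $\epsilon\ne1$, then $[F_i,E_j^2]=\delta_{ij}E_j$ and hence $[F_i^2,E_j^2]=\delta_{ij}N$. In this case put $e_i=E_i^2$, $f_i=-F_i^2/2$ and $h=N/2$. In both cases $h\ne0$ and
\[
[e_i,f_j]=\delta_{ij}h,\qquad[h,e_i]=e_i,\qquad[h,f_i]=-f_i.
\]

\textbf{Step 2.} We construct operators $e,f$ such that $e$ raises the degree and
\begin{equation}\label{eq:loop}
[e,f]=h,\quad[h,e]=-e,\quad[h,f]=f,\quad[e_1,f]=[e,f_1]=0.
\end{equation}
If $\ell=2$, take $e=e_2$ and $f=f_2$.

Let $\ell$ be odd. Put $s=3$ if $\ell=3$ and $s=1$ otherwise. Let $e^{(k)}=(\ad e_2)^ke_s$ and $f^{(k)}=(\ad f_2)^kf_s$. The Jacobi identity and induction on $k\ge1$ give
\begin{align*}
[f_2,e^{(k)}]&=-\tbinom{k+1}2e^{(k-1)},&[e_2,f^{(k)}]&=-\tbinom{k+1}2f^{(k-1)},\\
[e^{(k-1)},f^{(k)}]&=2^{-k}k!\,(k+1)!\,f_2,&[e^{(k)},f^{(k)}]&=2^{-k}\big((k+1)!\big)^2h.
\end{align*}
The last coefficient is non-zero for $k=\ell-2$. Let $e=e^{(\ell-2)}$, and let $f$ be the multiple of $f^{(\ell-2)}$ with $[e,f]=h$. Then $[h,e]=(\ell-1)e=-e$, and similarly $[h,f]=f$. Further, $[e,f_1]=\delta_{s1}(\ad e_2)^{\ell-2}h=0$, since $(\ad e_2)^2h=0$. In the same way $[e_1,f]=0$.

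\textbf{Step 3.} Let $\mathfrak g$ be the Lie algebra with generators $e_1,f_1,e,f,h$, subject to \eqref{eq:loop} and to $[e_1,f_1]=h$, $[h,e_1]=e_1$, $[h,f_1]=-f_1$. It acts on $\NA(W)$. Grade it so that $e_1,e$ have degree $1$ and $f_1,f$ have degree $-1$. By the relations, $\mathfrak g$ is spanned by $h$, the Lie words in $e_1,e$, and the Lie words in $f_1,f$. So its part of degree zero is $\fie h$. For
\[
y_k=(\ad[e_1,e])^ke_1,\qquad y_k'=(\ad[f_1,f])^kf_1
\]
we therefore have $[y_k,y_k']=\gamma_kh$ with $\gamma_k\in\fie$.

Let $\mathfrak s$ be the Lie algebra with basis $\mathsf e,\mathsf f,\mathsf h$ and brackets $[\mathsf e,\mathsf f]=\mathsf h$, $[\mathsf h,\mathsf e]=\mathsf e$, $[\mathsf h,\mathsf f]=-\mathsf f$. There is a homomorphism $\mathfrak g\to\mathfrak s[t,t^{-1}]$ with
\[
e_1\mapsto\mathsf et,\quad f_1\mapsto\mathsf ft^{-1},\quad e\mapsto\mathsf ft,\quad f\mapsto-\mathsf et^{-1},\quad h\mapsto\mathsf h.
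\]
It maps $y_k$ to $\mathsf et^{2k+1}$ and $y_k'$ to $(-1)^k\mathsf ft^{-2k-1}$. Thus $\gamma_k=(-1)^k$. Since $h$ acts non-trivially on $\NA(W)$, so does every $y_k$. But $y_k$ raises the degree by at least $2k+1$. Hence $\NA(W)$ is infinite-dimensional.
\end{proof}

\section{Hurwitz orbits of even size}\label{sec:even}

Let $x,y\in\supp V$ and $g=xy$. Define $x_0=y$, $x_1=x$ and $x_{i+2}=x_{i+1}\trid x_i$. Then
\[
x_{i+1}x_i=g,\qquad x_{i+2}=g\trid x_i.
\]
The Hurwitz orbit of $(x,y)$ consists of the pairs $(x_{i+1},x_i)$. Let $m$ be its size. Each pair is determined by either of its entries, so $x_i=x_j$ if and only if $i\equiv j\pmod m$.

\begin{thm}\label{thm:even}
Let $V$ be a Yetter--Drinfeld module over an arbitrary group and an arbitrary field. If $\dim\NA(V)<\infty$, then every Hurwitz orbit of even size in $(\supp V)^2$ has at most $8$ elements.
\end{thm}

\begin{proof}
Assume that $m=2r$ with $r\ge5$. Since $m$ is even, no $x_{2i+1}$ is equal to an $x_{2j}$. Thus Corollary~\ref{cor:pairs} applies to $H=\langle g\rangle$, $S=\emptyset$ and $\cP=\{(x_{2i+1},x_{2i})\mid i\ge0\}$.

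The element $g^r$ commutes with $x$ and $y$. Choose a common eigenvector $v\in V_x$ of $x$ and $g^r$, and a common eigenvector $w\in V_y$ of $y$ and $g^r$. The vectors $g^i(v\otimes w)$ with $0\le i<r$ lie in different summands $V_a\otimes V_b$. They span a $g$-module $T_0\cong\fie[g]/(g^r-\lambda)$ for some $\lambda\ne0$. By \eqref{eq:c2}, $c^2=\kappa^{-1}g$ on $T_0$ for some scalar $\kappa$. Therefore
\[
W=(g-\kappa)T_0\preceq V.
\]

Write $r=r'b$, where $b$ is the largest power of $\ell$ dividing $r$, and $b=1$ if $\ell=0$. The eigenvalues of $T_0$ form a coset of the group of $r'$-th roots of unity. Each of them has a single Jordan block, of size $b$. The module $W$ has the same blocks, except that one of them may be shorter by one. As $r\ge5$, some eigenvalue survives in $W$, so all eigenvalues are roots of unity. We consider five cases.

\textbf{Case 1.} $3\mid r'$. The multiset of eigenvalues of $T_0$ is a union of $r/3\ge2$ cosets of the group of cube roots of unity. One of them survives in $W$, contrary to Lemma~\ref{lem:eigen}(3).

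\textbf{Case 2.} $3\nmid r'$ and $r'\ge5$. Let $C$ be the cyclic group generated by the eigenvalues of $T_0$. Among these eigenvalues there are $\varphi(|C|)/\varphi(|C|/r')\ge\varphi(r')\ge4$ generators of $C$. Three of them survive in $W$, contrary to Lemma~\ref{lem:eigen}(2).

\textbf{Case 3.} $r'=4$. Then $b\ge3$. Some eigenvalue has order at least $4$, and its multiplicity in $W$ is at least $2$. This contradicts Lemma~\ref{lem:eigen}(1).

\textbf{Case 4.} $r'\le2$ and $b\ge5$. Then $W$ has a Jordan block of size at least $4$, and of size at least $8$ if $\ell=3$. By Lemma~\ref{lem:eigen}(1) its eigenvalue is $\pm1$. Using Lemma~\ref{lem:flag} we cut it into blocks of size two, and we get a contradiction to Proposition~\ref{pro:jordan}.

\textbf{Case 5.} $r=6$ and $\ell=3$. This is the only case left. Here $W=U\oplus U'$, where $U$ and $U'$ are Jordan blocks with opposite eigenvalues. One has size $3$ and the other has size at least $2$. By Lemma~\ref{lem:eigen}(1) the eigenvalues are $1$ and $-1$. So $1-c^2$ is invertible on $U'\otimes U$, and $U'\otimes U\preceq W$ by Corollary~\ref{cor:sum}(1).

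The degree $\gamma=g^2$ of $U'\otimes U$ acts on $W$ with order $3$, and one of the two factors is a free module over this cyclic group. Hence $U'\otimes U$ is free of rank at least $2$. Let $U_1,U_2$ be two of its free summands of rank one. Then
\[
(1-c^2)(U_1\otimes U_2)=(1-\gamma)(U_1\otimes U_2)
\]
is a $\gamma^2$-module consisting of three unipotent Jordan blocks of size two. This contradicts Corollary~\ref{cor:sum}(1) and Proposition~\ref{pro:jordan}.
\end{proof}

The theorem also applies to conjugacy classes of simple groups.

\begin{exa}
Let $Q\ge17$ be an odd prime power. Let $X$ be a conjugacy class of semisimple elements of order greater than $2$ in $\mathbf{PSL}(2,Q)$. Then, over any field, $\dim\NA(V)=\infty$ whenever $X$ is a subrack of $\supp V$.

Indeed, $X$ is the image of the set of elements of $\mathbf{SL}(2,Q)$ with a fixed trace $t\notin\{0,\pm2\}$. As $(Q-1)/2>7$, there is $s\in\F_Q$ such that $2-s$ is not a square and $s\notin\{-2,0,\pm1,\pm\sqrt2,t^2-2\}$. Every triple of traces is realized \cite{Mac}. So there are $x,y\in\mathbf{SL}(2,Q)$ of trace $t$ such that $xy$ has trace $s$. They generate an absolutely irreducible group, since $s\ne2,t^2-2$. The image of $xy$ in $\mathbf{PSL}(2,Q)$ has order at least $5$. Because $t\ne0$, the Hurwitz orbit of $(x,y)$ has the same size $m$ as its image in $X^2$.

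If $m=2j+1$, then conjugation by $x^{-1}(xy)^{j+1}$ interchanges $x$ and $y$. So does conjugation by the matrix $x+y-t$, whose determinant is $2-s$. By Schur's lemma the two matrices are proportional, and then $2-s$ is a square. Hence $m=2r$ is even. Now $(xy)^r$ commutes with $x$ and $y$, so it is scalar and $r\ge5$.
\end{exa}

\section{Racks of odd order}\label{sec:racks}

In this section and the next, $G$ is a finite group such that $G/Z(G)$ has odd order. Further, $V$ is a Yetter--Drinfeld module over $G$ with $\dim\NA(V)<\infty$, and $X=\supp V$. We assume that $X$ is not commutative. After passing to a subgroup we may assume that $X$ generates $G$.

We use three published results.
\begin{enumerate}
\item[(a)] Groups of odd order are solvable \cite{FT}.
\item[(b)] Let $p$ be an odd prime, and let $L$ be a group of odd order without non-trivial normal $p$-subgroups. If $L$ acts faithfully on a finite-dimensional vector space over $\F_p$, then no $x\in L\setminus\{1\}$ satisfies $(x-1)^2=0$ \cite[Chapter 3, Theorem 8.3]{Go}.
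\item[(c)] Let $U,U'$ be absolutely simple Yetter--Drinfeld modules, over any field, whose supports generate the underlying non-abelian group. Assume that $c^2\ne\id$ on $U\otimes U'$ and that $\dim\NA(U\oplus U')<\infty$. Then the sizes of the two supports are, up to order, $(2,2)$, $(3,1)$, $(3,2)$, $(4,1)$ or $(4,2)$ \cite[Theorem 2.1 and Table 1]{HV}.
\end{enumerate}

\begin{lem}\label{lem:nilpotent}
If $x,y\in X$ generate a nilpotent group, then they commute.
\end{lem}

\begin{proof}
Assume that $L=\langle x,y\rangle$ is nilpotent and not abelian. Then $L/[L,L]$ is not cyclic, so $x$ and $y$ are not conjugate in $L$. Their conjugacy classes in $L$ have odd sizes greater than $1$. Choose simple Yetter--Drinfeld submodules of $V$ over $L$ supported on these classes. They contradict (c).
\end{proof}

\begin{pro}\label{pro:affine}
There are $x\in X$, an odd prime $p$ and a $p$-subgroup $P$ of $G$ normalized by $x$ with the following properties, where $\Phi$ is the Frattini subgroup of $P$.
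\begin{enumerate}
\item $P/\Phi$ is the additive group of a finite field $\F$. The element $x$ acts on it by multiplication with an element $\alpha\ne1$ of odd order $r$.
\item $\Phi$ and $x^r$ are central in $G_0=P\langle x\rangle$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{lem:nilpotent}, $G$ is not nilpotent. Let $Z^*$ be its hypercenter, and let $\overline M=M/Z^*$ be a minimal normal subgroup of $G/Z^*$. By (a), $\overline M$ is an elementary abelian $p$-group with $p$ odd. In particular $M$ is nilpotent. Since $G/Z^*$ has trivial center, some $x\in X$ acts non-trivially on $\overline M$. Write $x=x_ps$, where $x_p$ is the $p$-part of $x$ and $s$ is its $p'$-part.

Assume that $s$ acts trivially on $\overline M$. Then $M\langle x\rangle/Z^*$ is nilpotent, and hence so is $M\langle x\rangle$. By Lemma~\ref{lem:nilpotent}, $x$ commutes with all its conjugates under $M$. Thus $(x-1)^2=0$ on $\overline M$. The group $G/C_G(\overline M)$ has odd order and acts faithfully and irreducibly on $\overline M$, so it has no non-trivial normal $p$-subgroup. This contradicts (b).

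So $s$ acts non-trivially on the Sylow $p$-subgroup of $M$. Let $P$ be minimal among the $x$-invariant subgroups of this Sylow subgroup on which $s$ acts non-trivially. By coprime action and minimality, $P=[P,s]$, and $s$ centralizes $\Phi$. Hence $s$ has no non-zero fixed point on $P/\Phi$. By minimality again, $P/\Phi$ is an irreducible $\F_p\langle x\rangle$-module. This gives (1), and $r$ is odd because $G/Z(G)$ has odd order.

The centralizer of $\Phi$ in $G_0$ is normal and contains $s$, so it contains $[P,s]=P$. The $p$-element $x_p$ acts trivially on $P/\Phi$. Therefore $u\mapsto[u,x_p]$ is a homomorphism $P\to\Phi$. It commutes with the action of $s$, so it is trivial on $[P,s]=P$. Thus $x$ acts on $P$ as $s$ does, and $\Phi$ is central in $G_0$. Finally, $x^r$ induces a $p'$-automorphism of $P$ which is trivial on $P/\Phi$. Such an automorphism is trivial.
\end{proof}

Keep the notation of the proposition. For $a\in\F$ let $x_a$ be the conjugate of $x$ by a representative of $a$ in $P$. These elements are pairwise distinct and form the conjugacy class of $x=x_0$ in $G_0$. We have
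\[
x_a\trid x_b=x_{(1-\alpha)a+\alpha b},
\]
so this class is the affine rack $\Aff(\F,\alpha)$. The centralizer of $x$ in $G_0$ is the abelian group $H=\Phi\langle x\rangle$.

The product $x_ax_b$ belongs to $H$ if and only if $a=-\alpha b$. On such pairs the Hurwitz action is $b\mapsto-\alpha b$. So the pairs with $b\ne0$ form $(|\F|-1)/2r$ Hurwitz orbits $\cO$, each of size $2r$. Theorem~\ref{thm:even} now gives
\[
r=3,\qquad\text{and hence }p\ge5.
\]

\section{Computation of the cocycles and the main theorem}\label{sec:main}

Let $v\in V_x$ be a common eigenvector of $H$, with character $\chi$, and let $q=\chi(x)$. Then $V'=\fie G_0v$ is a Yetter--Drinfeld module over $G_0$ with one-dimensional homogeneous components, and $V'\preceq V$. The central elements $x^3$ and $z\in\Phi$ act on $V'$ by the scalars $q^3$ and $\chi(z)$.

Let $\cO$ be one of the Hurwitz orbits above. Its pairs have a common product $g_\cO=x^2z_\cO$ with $z_\cO\in\Phi$. The order of $u_\cO=\chi(z_\cO)$ is a power of $p$. Choose one of the two $\langle\alpha\rangle$-orbits in $\cO$. It consists of every second pair of $\cO$ and is stable under $H$. Let $T_\cO$ be the sum of the three corresponding lines in $V'\otimes V'$, and let $W_\cO=(1-c^2)(T_\cO)$. Corollary~\ref{cor:pairs}, with $S=\{x\}$, yields
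\begin{equation}\label{eq:big}
\fie v\oplus\bigoplus_\cO W_\cO\preceq V.
\end{equation}
The element $x$ permutes the three lines of $T_\cO$ cyclically. On $T_\cO$ we have
\begin{equation}\label{eq:T}
x^3=q^6,\qquad g_\cO=u_\cO^2x^2,\qquad c^2=q^{-2}g_\cO.
\end{equation}
On $W_\cO\otimes\fie v$, the square of the braiding is $q^2u_\cO\,x\otimes\id$. The degree $x^3z_\cO$ of this module acts on it by the scalar $q^9u_\cO^3$.

\begin{lem}\label{lem:not3}
If $\ell\ne3$, then $|\F|=7$ and $q=-1$.
\end{lem}

\begin{proof}
Fix $\cO$ and write $u=u_\cO$. The space $T_\cO$ has a basis of $x$-eigenvectors $w_\eta$ with eigenvalues $\eta$, where $\eta^3=q^6$. The label of $w_\eta$ is $u^2\eta^2$, and its edge with $v$ is $q^2u\eta$. The three labels form a coset of the group of cube roots of unity. By Lemma~\ref{lem:eigen}(3), $W_\cO\ne T_\cO$. Hence one label is $q^2$, and $W_\cO$ is spanned by the other two eigenvectors. Taking cubes gives $(qu)^6=1$.

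Assume that $u\ne1$. Then $(q^2u\eta)^6=u^{-18}\ne1$ for all $\eta$. So $(1-c^2)(W_\cO\otimes\fie v)$ is two-dimensional. Its eigenvalue $q^9u^3$ has order at least $5$, since its square is $u^{-12}$. This contradicts Corollary~\ref{cor:sum}(1) and Lemma~\ref{lem:eigen}(1). Thus $u_\cO=1$ for all $\cO$, and $q^6=1$.

Assume that $q=\pm\xi$, where $\xi$ has order $3$. Then $w_{\xi^2}$ has label $\xi\ne q^2$, so it lies in $W_\cO$. Its edge with $v$ is $\xi$. This contradicts Corollary~\ref{cor:affine}. Thus $q=\pm1$.

Fix $\omega$ of order $3$. Say that a homogeneous vector has \emph{type} $(n,i)$ if its degree acts as $x^n$, and $x$ acts on it by $q^n\omega^i$. Types add under tensor products. The label of a vector of type $(n,i)$ is $q^n\omega^{ni}$. Its edge with a vector of type $(n',i')$ is $\omega^{ni'+n'i}$. Now $v$ has type $(1,0)$, and each $W_\cO$ is spanned by two vectors of types $(2,1)$ and $(2,2)$.

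Assume that $q\ne-1$, that is, $q=1$ and $\ell\ne2$. Corollary~\ref{cor:sum}(2) replaces the types $(2,1)$ and $(1,0)$ by $(4,1)$. The types $(4,1)$ and $(2,2)$ both have label $\omega$, and their edge is $\omega$. This contradicts Corollary~\ref{cor:affine}. Hence $q=-1$.

Finally, assume that there are two orbits $\cO$. Then \eqref{eq:big} contains five vectors, of types $(2,1)$, $(2,1)$, $(2,2)$, $(2,2)$ and $(1,0)$. We apply Corollary~\ref{cor:sum}(1) three times. First we combine the two vectors of type $(2,1)$ to one of type $(4,2)$. Next we combine the two vectors of type $(2,2)$ to one of type $(4,4)$. Then we combine the latter with $v$ to a vector of type $(5,4)$. The three edges used are $\omega$, $\omega^2$ and $\omega$, so none of them is $1$. The types $(4,2)$ and $(5,4)$ have labels $\omega^2$ and $-\omega^2$, and their edge is $\omega^{26}=\omega^2$. This contradicts Corollary~\ref{cor:affine}. So there is only one orbit, and $|\F|=7$.
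\end{proof}

\begin{lem}\label{lem:3}
If $\ell=3$, then $|\F|\in\{7,13\}$ and $q=\pm1$.
\end{lem}

\begin{proof}
Fix $\cO$ and write $u=u_\cO$. By \eqref{eq:T}, $x$ acts on $T_\cO$ as a single Jordan block with eigenvalue $q^2$. So $g_\cO$ acts as a single Jordan block with eigenvalue $q^4u^2$. There are no roots of unity of order $3$. Thus, by Lemma~\ref{lem:eigen}(1), a repeated eigenvalue of a module with finite-dimensional Nichols algebra is $\pm1$. Since $\dim W_\cO\ge2$, we get $q^8u^4=1$.

Assume that $(qu)^2\ne1$. Then $W_\cO=T_\cO$, and $(1-c^2)(W_\cO\otimes\fie v)$ has dimension at least $2$. By Corollary~\ref{cor:sum}(1) we get $q^{18}u^6=1$. The two equations give $q^{12}=1$, that is, $q^4=1$. Then $u^4=1$, so $u=1$, and $q^2=q^{18}=1$. This is a contradiction.

Thus $(qu)^2=1$. Together with $q^8u^4=1$ this gives $u^4=1$. Hence $u=1$ and $q=\pm1$. Now every $z_\cO$ acts trivially on $V'$, and every $W_\cO$ is a unipotent Jordan block of size two for $x^2$. As a braided vector space, $\bigoplus_\cO W_\cO$ is therefore an $x^2$-module. By Proposition~\ref{pro:jordan} there are at most two orbits $\cO$. Hence $|\F|$ is $7$ or $13$.
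\end{proof}

\begin{thm}\label{thm:main}
Let $\fie$ be an algebraically closed field of characteristic $\ell\ge0$, and let $G$ be a finite group such that $G/Z(G)$ has odd order. Let $V$ be a Yetter--Drinfeld module over $\fie G$ with $\dim\NA(V)<\infty$. Assume that $\supp V$ is not commutative. Then $V$ has a braided subspace with a basis $(v_a)_{a\in\F_p}$ of homogeneous vectors and braiding
\[
c(v_a\otimes v_b)=q\,v_{(1-\alpha)a+\alpha b}\otimes v_a,
\]
where $\alpha\in\F_p^\times$ has order $3$, the number $3p$ divides $|G|$, and one of the following holds:
\begin{enumerate}
\item $p=7$ and $q=-1$;
\item $\ell=3$, $p\in\{7,13\}$ and $q=\pm1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:not3} and \ref{lem:3}, $|\F|=p$, and the pair $(p,q)$ is as claimed. Since $P/\Phi$ is cyclic, so is $P$. A $p'$-automorphism of a cyclic $p$-group is either trivial or has no fixed point other than $1$. Hence $\Phi=1$ and $P=\F_p$. Let $v_a$ be the image of $v$ under $a\in P$. Then $x_av_b=q\,v_{(1-\alpha)a+\alpha b}$, so $V'$ is the required subspace.
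\end{proof}

\begin{cor}\label{cor:odd}
Let $G$ be a group of odd order and let $\fie$ be any field. Assume that $\mathrm{char}\,\fie\ne2,3$, or that $|G|$ is divisible by neither $21$ nor $39$. If $V$ is a Yetter--Drinfeld module over $\fie G$ with $\dim\NA(V)<\infty$, then $\supp V$ generates an abelian group. If $\NA(V)$ is moreover elementary, then $\dim V=1$. In particular, Conjecture~\ref{conj:HLV} holds for $G$ and $\fie$.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:main}, $q$ is an eigenvalue of an element of $G$, so it has odd order. Thus case (1) requires $\ell=2$, and case (2) requires $\ell=3$. In both cases $21$ or $39$ divides $|G|$. An absolutely irreducible Yetter--Drinfeld module over an abelian group is one-dimensional, and this is the first entry of the table in \cite{HLV15}.
\end{proof}

The next statement extends \cite[Theorem 1.1(a)]{AHV} to positive characteristic.

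\begin{cor}
Let $A$ be a pointed Hopf algebra of odd dimension over an algebraically closed field of characteristic $\ell\ne3$, and let $V$ be its infinitesimal braiding. Then $\supp V$ is commutative. If $\ell$ does not divide the number of group-like elements of $A$, then $V$ is of diagonal type.
\end{cor}

\begin{proof}
Let $G$ be the group of group-like elements. Then $\NA(V)\#\fie G$ is a Hopf subalgebra of the graded Hopf algebra associated with the coradical filtration of $A$. By the Nichols--Zoeller theorem \cite{NZ}, all its Hopf subalgebras have odd dimension. In particular $|G|$ is odd.

If $\supp V$ is not commutative, then Theorem~\ref{thm:main} gives a non-zero $v\in V_x$ with $xv=-v$. In that case $v$ and $x$ generate a Hopf subalgebra of dimension $2\,\mathrm{ord}(x)$, a contradiction. Finally, if $\ell\nmid|G|$, then the abelian group generated by $\supp V$ acts diagonalizably on each $V_x$.
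\end{proof}

\begin{rem}
We do not claim that the braided vector spaces of Theorem~\ref{thm:main} have finite-dimensional Nichols algebras. In characteristic zero they do not, by \cite{HMV}. In positive characteristic, Conjecture~\ref{conj:HLV} predicts the same. By Theorem~\ref{thm:main}, this prediction is equivalent to the conjecture for all finite groups with $|G/Z(G)|$ odd.
\end{rem}

Two questions remain on the way to Conjecture~\ref{conj:HLV} by this method.

\begin{problem}
Show that the braided vector spaces of Theorem~\ref{thm:main} have infinite-dimensional Nichols algebras in every characteristic. Find an analogue of Theorem~\ref{thm:even} for Hurwitz orbits of odd size.
\end{problem}

\end{document}
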